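\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\op}{\operatorname{op}\nolimits}
\renewcommand{\mod}{\mathsf{mod}\hspace{.01in}}
\newcommand{\add}{\mathsf{add}\hspace{.01in}}
\newcommand{\Fac}{\mathsf{Fac}\hspace{.01in}}
\newcommand{\Sub}{\mathsf{Sub}\hspace{.01in}}
\newcommand{\dimvec}{\underline{\operatorname{dim}}\hspace{.01in}}
\newcommand{\ftors}{\mbox{\rm f-tors}\hspace{.01in}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\ZZ}{{\mathbb Z}}

\begin{document}
\title{Regular rigid modules and joins of torsion classes for path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
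\thanks{2020 {\em Mathematics Subject Classification.} 16G20, 16G70, 18E40.}
\thanks{{\em Key words and phrases.} Torsion class, lattice, regular module, rigid module}

\begin{abstract}
Iyama, Reiten, Thomas and Todorov proved that the functorially finite torsion classes of a connected acyclic quiver form a lattice exactly when the quiver is Dynkin or has two vertices. We give a short proof. Its main point is that finitely many Auslander-Reiten translates of a smallest regular rigid module generate torsion classes which have no join.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fix an algebraically closed field $k$ and a finite connected acyclic quiver $Q$, and identify $\mod kQ$ with the category of finite dimensional representations of $Q$. A \emph{torsion class} in $\mod kQ$ is a full subcategory closed under quotients and extensions. It is \emph{functorially finite} if it equals $\Fac M$, the category of quotients of finite direct sums of copies of $M$, for some module $M$ \cite{AS}. Inclusion makes these classes into a partially ordered set $\ftors(kQ)$. A partially ordered set is a \emph{join-semilattice} if each finite subset has a least upper bound (a \emph{join}). \emph{Meet-semilattices} are defined dually, and a \emph{lattice} has both properties.

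Our purpose is to give a simpler proof of the main theorem of Iyama, Reiten, Thomas and Todorov \cite[Theorem 0.3]{IRTT}, which is the equivalence of (a)--(d) below. Recall that a module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$.

\begin{theorem}\label{main}
For a finite connected acyclic quiver $Q$, the following are equivalent.
\begin{itemize}
\item[(a)] $\ftors(kQ)$ is a lattice.
\item[(b)] $\ftors(kQ)$ is a join-semilattice.
\item[(c)] $\ftors(kQ)$ is a meet-semilattice.
\item[(d)] $Q$ is Dynkin, or $Q$ has at most two vertices.
\item[(e)] There is no non-zero regular rigid $kQ$-module.
\end{itemize}
\end{theorem}

The equivalence of (d) and (e) is well known and is mentioned in \cite{IRTT}. We do not assume it; it comes out of the proof.

We know of two earlier proofs: the original one, and that of Ringel \cite{R}, who extends the theorem to hereditary artin algebras along the same lines. Both obtain the failure of the lattice property in three steps. First, a join in $\ftors(kQ)$ must agree with the join among all torsion classes; this rests on a theorem of Demonet, Iyama and Jasso \cite{DIJ} about mutation of support $\tau$-tilting modules. Second, a cycle of extensions between Hom-orthogonal bricks generates a torsion class which is not functorially finite; this uses the abelian category filtered by the bricks and its objects of large Loewy length. Third, such cycles of rigid bricks are constructed case by case, using tubes and reflection functors.

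We replace the first two steps by the following result, whose proof is short and does not distinguish between tame and wild quivers. Here $\tau$ is the Auslander-Reiten translation.

\begin{theorem}\label{no join}
Let $X$ have minimal dimension among the non-zero regular rigid $kQ$-modules. Then there is $m\ge1$ such that the classes $\Fac(\tau^{-i}X)$ $(0\le i<m)$ have no join in $\ftors(kQ)$.
\end{theorem}

The third step then reduces to finding a single regular rigid module, with no orthogonality to verify. Only classical facts on quivers and torsion classes are used. We need neither $\tau$-tilting theory nor the structure of regular components.

\medskip
Section 1 collects these facts and proves Theorem \ref{no join}. Subsection 2.1 treats Dynkin quivers and quivers with two vertices. Regular rigid modules are produced in subsections 2.2 and 2.3, and Theorem \ref{main} is deduced in subsection 2.4.

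\section{Joins of torsion classes and regular rigid modules}

\subsection{Preliminary results}

We write $D=\Hom_k(-,k)$, and $\Sub Y$ for the category of submodules of finite direct sums of copies of $Y$. We put ${}^\perp Y=\{Z\mid\Hom(Z,Y)=0\}$ and $\TT^\perp=\{Z\mid\Hom(\TT,Z)=0\}$.

\begin{proposition}[\cite{AS,S}]\label{classical}
The following statements hold.
\begin{itemize}
\item[(a)] If $M$ is rigid, then $\Fac M\in\ftors(kQ)$. Conversely, each $\TT\in\ftors(kQ)$ equals $\Fac M$ for some $M$ with $\Ext^1(M,\TT)=0$.
\item[(b)] The map $\TT\mapsto D(\TT^\perp)$ is an anti-isomorphism $\ftors(kQ)\to\ftors(kQ^{\op})$ of partially ordered sets.
\item[(c)] The elements of $\ftors(kQ)$ are exactly the classes ${}^\perp Y$ with $Y$ rigid.
\end{itemize}
\end{proposition}

Part (a) is due to Auslander and Smal\o{} (see also \cite[Proposition 1]{R}), and (b) to Smal\o. Part (c) is (a) for $Q^{\op}$, translated by (b), since ${}^\perp(\Sub Y)={}^\perp Y$.

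A module $M$ is \emph{preprojective} if $\tau^iM=0$ for $i\gg0$, \emph{preinjective} if $\tau^{-i}M=0$ for $i\gg0$, and \emph{regular} if it has no non-zero direct summand of either kind. We use the following textbook facts \cite{ASS,CB}.
\begin{itemize}
\item[(H1)] The functor $\tau$ is left exact, $\tau^{-1}$ is right exact, and there are functorial isomorphisms
\[\Hom(\tau^{-1}N,M)\cong D\Ext^1(M,N)\cong\Hom(N,\tau M).\]
\item[(H2)] On regular modules, $\tau$ and $\tau^{-1}$ are mutually quasi-inverse equivalences. In particular they preserve regular rigid modules.
\item[(H3)] Every map from a regular module to a preprojective module is zero. So is every map from a preinjective module to a module with no non-zero preinjective summand. Indecomposable modules which are not regular are rigid.
\item[(H4)] The number $\langle M,N\rangle:=\dim\Hom(M,N)-\dim\Ext^1(M,N)$ is the value at $(\dimvec M,\dimvec N)$ of the Euler form $\langle x,y\rangle=\sum_ix_iy_i-\sum_{i\to j}x_iy_j$, where the second sum runs over all arrows.
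\end{itemize}

The next observation is in the spirit of Happel and Ringel \cite[Lemma 4.1]{HR}.

\begin{lemma}\label{image}
Let $W$ be the image of a map $f:A\to B$, where $A$ is regular and $B$ has no non-zero preinjective summand. Then $W$ is regular. If $W$ is not rigid, then there is a non-zero map $g:A\to\tau B$ with $\Ker f\subseteq\Ker g$.
\end{lemma}

\begin{proof}
Each summand of $W$ is a quotient of $A$ and a submodule of $B$, so $W$ is regular by (H3). If $W$ is not rigid, then by (H1) there is a non-zero map $W\to\tau W$, and $\tau W\to\tau B$ is injective. Let $g$ be the composition $A\twoheadrightarrow W\to\tau W\hookrightarrow\tau B$.
\end{proof}

\subsection{Proof of Theorem \ref{no join}}

Let $X$ be as in the theorem, and put $X_i:=\tau^iX$ for $i\in\ZZ$. Each $X_i$ is non-zero, regular and rigid, so $\dim X_i\ge\dim X$ and $\Fac X_i\in\ftors(kQ)$.

Part (b) of the following lemma is known for all non-zero regular modules, by $\tau$-periodicity in the tame case \cite{DR} and by a theorem of Baer in the wild case \cite{B}. Statements like (a), and minimality arguments along $\tau$-orbits, are familiar from the work of Kerner and Lukas \cite{K,KL}. For our module $X$ there is a direct proof.

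\begin{lemma}\label{orbit}
The following statements hold.
\begin{itemize}
\item[(a)] For $i\ge-1$, every non-zero map $X_i\to X$ is an isomorphism.
\item[(b)] There is $m\ge1$ with $\Hom(X_{-m},X)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $i$. For $i=-1$ there is no non-zero map, since $X$ is rigid. Let $i\ge0$, and let $f:X_i\to X$ be non-zero with image $W$.

Suppose that $W$ is not rigid. Lemma \ref{image} gives a non-zero map $g:X_i\to X_1$ with $\Ker f\subseteq\Ker g$. By induction $\tau^{-1}g$ is an isomorphism, and hence so is $g$. Then $f$ is injective and $W\cong X_i$ is rigid, a contradiction.

Thus $W$ is regular and rigid, and $W=X$ by minimality. Since $\tau^{-1}$ is right exact, $\tau^{-i}f:X\to X_{-i}$ is also surjective. It is bijective because $\dim X_{-i}\ge\dim X$. Hence $f$ is an isomorphism.

(b) Suppose not. Then $X_i\not\cong X$ for $i>0$, since otherwise $X\cong X_{-i}$. By (a) and (H2), we get $\Hom(X_i,X_j)=0$ whenever $i\neq j$. By (H1), we get $\Ext^1(X_i,X_j)=0$ whenever $j\neq i+1$. So the modules $X_0,X_2,X_4,\ldots$ are pairwise orthogonal for the Euler form, while $\langle X_i,X_i\rangle>0$. Their dimension vectors are therefore linearly independent, which is impossible as $Q$ is finite.
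\end{proof}

We can now prove Theorem \ref{no join}. Take $m$ as in Lemma \ref{orbit}(b), and suppose that the classes $\Fac X_{-i}$ $(0\le i<m)$ have a join $\UU$ in $\ftors(kQ)$. Write $\UU=\Fac M$ with $\Ext^1(M,\UU)=0$. Since the regular module $X$ lies in $\Fac M$, some indecomposable summand $P$ of $M$ is not preinjective. By (H1),
\begin{equation}\label{vanishing}
\Hom(X_{-i},P)\cong D\Ext^1(P,X_{1-i})=0\qquad(1\le i\le m).
\end{equation}

We claim that also $\Hom(X,P)=0$. Let $f:X\to P$ be non-zero. Since $\Hom(X,\tau P)\cong D\Ext^1(P,X)=0$, the image of $f$ is regular and rigid by Lemma \ref{image}. So $f$ is injective by minimality. Composing $f$ with a non-zero map $X_{-m}\to X$ contradicts \eqref{vanishing}, and the claim follows.

Hence ${}^\perp P$ contains $\Fac X_{-i}$ for $0\le i<m$. It belongs to $\ftors(kQ)$ by Proposition \ref{classical}(c), since $P$ is rigid. As $\UU$ is the least upper bound, we obtain $P\in\UU\subseteq{}^\perp P$, which is absurd.
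\qed

\section{The lattice property for path algebras}

\subsection{Dynkin quivers and quivers with two vertices}

For two vertices we compare torsion classes by dimension vectors, rather than listing them as in \cite{IRTT}. We use two standard facts about the affine space of representations with a fixed dimension vector (see \cite{CB}): the orbit of a rigid module is open, and for any module $Y$ the condition $\Hom(-,Y)=0$ is open. The latter is applied to torsion classes in a similar way by Asai \cite[Section 4]{A}.

\begin{proposition}\label{sufficient}
If $Q$ is Dynkin or has at most two vertices, then $\ftors(kQ)$ is a lattice.
\end{proposition}

\begin{proof}
If $Q$ is Dynkin, there are only finitely many indecomposable modules, so all torsion classes are functorially finite. They form a lattice since they are closed under arbitrary intersections.

Now let $Q$ have two vertices, with all arrows going from $1$ to $2$, and let $S_1,S_2$ be the simple modules. We first show that any two classes in $\ftors(kQ)$ which contain $S_1$ are comparable. Write them as $\Fac M$ and $\Fac N$ with $M,N$ rigid. After interchanging $M$ and $N$ if necessary, $\dimvec N$ lies in the plane cone spanned by $\dimvec M$ and $\dimvec S_1=(1,0)$. Thus
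\[\dimvec(N^r)=\dimvec(M^s\oplus S_1^t)\]
for some integers $r>0$ and $s,t\ge0$. The representations of this dimension vector which lie in $\Fac M$ form an open set by Proposition \ref{classical}(c). This set contains $M^s\oplus S_1^t$, so it is dense and meets the open orbit of $N^r$. Hence $N^r\in\Fac M$, and $\Fac N\subseteq\Fac M$.

A module which is non-zero at $1$ has $S_1$ as a quotient. So the only torsion classes not containing $S_1$ are $0$ and $\add S_2$. An incomparable pair in $\ftors(kQ)$ therefore consists of $\add S_2$ and a class containing $S_1$ but not $S_2$. Its only upper bound is $\mod kQ$, and its only lower bound is $0$.
\end{proof}

\subsection{Extended Dynkin subquivers}

The next fact is classical: one can take a quasi-simple module in a tube of rank at least two \cite{DR}, as is done in \cite{IRTT,R}. For completeness we give a proof without tubes. It uses the well-known passage from an affine Coxeter element to the finite Weyl group; compare \cite{DR,St}.

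\begin{proposition}\label{tame}
An acyclic extended Dynkin quiver $Q$ with $n\ge3$ vertices has an indecomposable regular rigid module.
\end{proposition}

\begin{proof}
We recall some standard notions \cite{ASS,CB}. The form $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ has radical $\ZZ\delta$, where all $\delta_i>0$. The quotient $L=\ZZ^n/\ZZ\delta$ is the root lattice of the Dynkin quiver $\Delta$ obtained by deleting a vertex $e$ with $\delta_e=1$, and the simple roots of $Q$ map to roots of $\Delta$. The Coxeter transformation $\Phi$ is a product of the simple reflections of $Q$. It satisfies $\langle y,x\rangle=-\langle x,\Phi y\rangle$, and $\dimvec\tau M=\Phi(\dimvec M)$ for indecomposable non-projective $M$. In particular $\Phi$ fixes $\delta$, preserves the Euler form, and acts on $L$ as an element $w$ of the Weyl group of $\Delta$.

If $w=1$, then $1-\Phi$ has image in $\ZZ\delta$, and the form $(x,y)=\langle x,(1-\Phi)y\rangle$ has rank at most $1$. Its rank is $n-1\ge2$, so $w\neq1$. Now $\partial:=\langle-,\delta\rangle$ induces a $w$-invariant linear form on $L$. Since the Weyl group acts freely on its chambers, $\partial$ vanishes on some positive root of $\Delta$. By Gabriel's theorem this root is the dimension vector of an indecomposable rigid representation $M$ of $\Delta$, which we view as a rigid $kQ$-module.

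The values of $\partial$ on the indecomposable projective and injective modules at a vertex $i$ are $\delta_i$ and $-\delta_i$. Being $\Phi$-invariant, $\partial$ vanishes on no indecomposable preprojective or preinjective module. Hence $M$ is regular.
\end{proof}

To pass to larger quivers we use another standard observation.

\begin{lemma}\label{subquiver}
Let $Q'$ be a connected full subquiver of $Q$. An indecomposable regular rigid $kQ'$-module is also regular and rigid over $kQ$.
\end{lemma}

\begin{proof}
The subcategory $\mod kQ'$ of $\mod kQ$ is full and closed under extensions, so $\Hom$ and $\Ext^1$ are unchanged. Let $\tau'$ be the translation of $kQ'$. For $M,Z\in\mod kQ'$, (H1) gives $\Hom(Z,\tau'M)\cong\Hom(Z,\tau M)$, functorially in $Z$. So $\tau'M$ is isomorphic to the largest submodule of $\tau M$ supported on $Q'$. By left exactness, $(\tau')^iM$ embeds in $\tau^iM$ for all $i\ge0$. Thus if $M$ is preprojective over $kQ$, it is so over $kQ'$. The dual argument applies to preinjective modules.
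\end{proof}

\subsection{Quivers with multiple arrows}

Here two values of the Euler form suffice, whatever the orientation.

\begin{proposition}\label{multiple}
If $Q$ has at least three vertices and has $a\ge2$ arrows from a vertex $1$ to a vertex $2$, then there is an indecomposable regular rigid $kQ$-module.
\end{proposition}

\begin{proof}
Choose a third vertex $3$ adjacent to $1$ or $2$. Let $b$ and $c$ be the numbers of arrows $2\to3$ and $1\to3$. The duality $D$ preserves regularity and rigidity. So, passing to $Q^{\op}$ and interchanging the labels $1$ and $2$ if necessary, we may assume $b+c\ge1$.

Let $Y$ and $Y'$ be the representations with support $\{1,2\}$ and $\{1,2,3\}$ which have $k$ at each vertex and the identity on each arrow of the support. They are indecomposable, and $\langle Y,Y\rangle$ and $\langle Y',Y'\rangle$ are at most $2-a\le0$. So they are not rigid, and hence regular by (H3).

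Let $\tau'$ be the translation of the full subquiver on $\{1,2\}$, and put $M:=(\tau')^{-1}S_2$. This is an indecomposable rigid module with dimensions $a$ and $a^2-1$ at the vertices $1$ and $2$. Over $kQ$ we have
\[\langle M,Y\rangle=a-1>0\qquad\mbox{and}\qquad\langle M,Y'\rangle=a-1-ca-b(a^2-1)<0.\]
Thus $\Hom(M,Y)\neq0$ and $\Hom(\tau^{-1}Y',M)\cong D\Ext^1(M,Y')\neq0$. By (H3), $M$ is neither preinjective nor preprojective.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The implication (d)$\Rightarrow$(a) is Proposition \ref{sufficient}, (a)$\Rightarrow$(b) holds by definition, and (b)$\Rightarrow$(e) follows from Theorem \ref{no join}.

(e)$\Rightarrow$(d) Suppose that $Q$ is not Dynkin and has at least three vertices. If $Q$ has multiple arrows, then (e) fails by Proposition \ref{multiple}. Otherwise $Q$ has a full extended Dynkin subquiver with at least three vertices. Indeed, if the underlying graph has a cycle, we take a shortest one. If not, it is a non-Dynkin tree, so it contains an extended Dynkin subgraph \cite[Lemma VII.2.1]{ASS}, and connected subgraphs of a tree are full. Now (e) fails by Proposition \ref{tame} and Lemma \ref{subquiver}.

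(c)$\Leftrightarrow$(d) By Proposition \ref{classical}(b), condition (c) holds for $Q$ exactly when (b) holds for $Q^{\op}$. We have shown that (b) is equivalent to (d), and (d) does not depend on the orientation.
\qed

\end{document}
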